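\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\hookrightarrow}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of well-posedness for the compressible Navier--Stokes system in critical spaces\\ with two Lebesgue exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Haspot's local well-posedness theorem for viscous barotropic fluids in dimension $N\geq2$. The initial density and velocity are large and lie in critical Besov spaces with different Lebesgue exponents. We cover the whole range of exponents, with its endpoints and with an external force. The proof uses one product law, one transport estimate and one parabolic estimate, the last obtained by freezing the initial density. Existence follows by delaying the transport velocity. Uniqueness follows from the same parabolic estimate, applied to a potential of the relative momentum.
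\end{abstract}

\section{Introduction}

The density $\rho>0$ and the velocity $u$ of a viscous barotropic fluid obey
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\A u+\n P(\rho)=\rho f,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The space variable ranges over $\R^N$ or a periodic box, with $N\geq2$. The pressure $P$ is smooth on $(0,\infty)$, and $\A=\mu\D+(\lambda+\mu)\n\dv$ has constant coefficients with $\mu>0$ and $\nu:=\lambda+2\mu>0$. We take $1$ as reference density and write $a=\rho^{-1}-1$. Solutions are meant in the sense of distributions.

Smooth solutions go back to Nash \cite{Nash} for short times, and to Matsumura and Nishida \cite{MN} near an equilibrium. Apart from the pressure, (\ref{NS}) is invariant under
$$(\rho,u)(t,x)\mapsto(\rho,\ell u)(\ell^2t,\ell x).$$
Danchin \cite{D01} solved it in the spaces $B^{N/p}_{p,1}\times B^{N/p-1}_{p,1}$, which are critical for this scaling. Large variations of the density were then allowed by Danchin \cite{D07} and by Chen, Miao and Zhang \cite{CMZ}. Haspot showed that the two Lebesgue exponents may differ. Our purpose is to give a simpler proof of his result, Theorem 1 of \cite{H}, where $q$ is called $p_1$.

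\begin{theorem}\label{main}
Let $1\leq q\leq p<\infty$ satisfy
\begin{equation}\label{exist}
\frac1q\leq\frac1N+\frac1p\qquad\text{and}\qquad\frac1p+\frac1q>\frac1N.
\end{equation}
Let $a_0\in B^{N/p}_{p,1}$ with $\inf(1+a_0)>0$, $u_0\in B^{N/q-1}_{q,1}$ and $f\in L^1_{loc}([0,\infty);B^{N/q-1}_{q,1})$. Then, for some $T>0$, system (\ref{NS}) has a solution on $[0,T]$ such that $\inf(1+a)>0$ and
\begin{equation}\label{class}
a\in\tC_T(B^{N/p}_{p,1}),\qquad
u\in\tC_T(B^{N/q-1}_{q,1}+B^{N/p+1}_{p,1})\cap\tL^1_T(B^{N/q+1}_{q,1}+B^{N/p+1}_{p,1}).
\end{equation}
There is no other solution with these properties if
\begin{equation}\label{uniq}
\frac1p+\frac1q\geq\frac2N.
\end{equation}
\end{theorem}

\begin{remark}
The closest alternative to \cite{H} is Danchin's contraction argument in Lagrangian coordinates \cite{D14}. For large data in homogeneous spaces it treats $1<p=q<2N$ and $f=0$, and the case of different exponents is raised there as a question. In that setting it gives uniqueness beyond (\ref{uniq}), which we do not claim. Continuous dependence in Eulerian variables was recently proved in the same setting by Dong, Li, Li and Yang \cite{DLLY}.
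\end{remark}

The proof is shorter than the earlier ones for three reasons.

\emph{The parabolic estimate.} In \cite{H,D14} the variable coefficient is split in frequency. Each dyadic block is then estimated by an $L^p$ energy method, which calls for a nonlinear Bernstein inequality and paradifferential commutator lemmas. We use instead that $a_0$ is, locally in space, a constant plus a function that is small in the critical norm. The constant coefficient estimate and the Leibniz rule then suffice, even for the exponent $1$.

\emph{Existence.} We solve linear equations only, and close the system with a time delay. This replaces the appeal in \cite{H} to an earlier existence theorem, the bootstrap on eight inequalities, and the continuation argument for the approximate solutions.

\emph{Uniqueness.} We compare two solutions through $(1-\A)^{-1}\big(\rho'(u'-u)\big)$. This function solves a parabolic equation in the algebra $B^{N/p}_{p,1}$, where the estimate already proved applies. We need no endpoint parabolic theory and no equation for a difference of effective velocities. The cases $N=2$ and equality in (\ref{uniq}) need no separate argument.

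Several ideas are borrowed. In the existence proof, the pressure is removed by Haspot's effective velocity \cite{H}, a relative of Hoff's effective flux \cite{Ho95}. Freezing coefficients and the method of continuity are the classical tools of Schauder theory; compare the treatment of bounded domains, with $N-1<p=q<2N$, by Danchin and Tolksdorf \cite{DT}. The delay is Tonelli's device for differential equations, used for fluids in \cite{CKN}. The logarithmic loss in the uniqueness proof is handled in the manner of Danchin \cite{D05}. For earlier uses of the conservative form and of the momentum at low regularity, see \cite{Ho06,GSY}. The product law and the transport estimate are known \cite{AP,BCD}, but we prove both. We take for granted only the textbook facts recalled in Section \ref{s2}.

Sections \ref{s3} and \ref{s4} contain the linear estimates, and Section \ref{s5} the proof of Theorem \ref{main}. The product law is proved in the appendix.

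\section{Littlewood--Paley decomposition and Besov spaces}\label{s2}

\subsection{Notation and classical facts}

Let $(\D_j)_{j\geq-1}$ be the nonhomogeneous dyadic blocks of \cite[Chapter 2]{BCD}, with $\D_j=0$ for $j<-1$. Put $S_j=\sum_{i<j}\D_i$ and $\widetilde\D_j=\D_{j-1}+\D_j+\D_{j+1}$. The Besov and Chemin--Lerner norms are
$$\|g\|_{B^s_{r,\kappa}}=\big\|2^{js}\|\D_jg\|_{L^r}\big\|_{\ell^\kappa},\qquad
\|g\|_{\tL^\theta_T(B^s_{r,\kappa})}=\big\|2^{js}\|\D_jg\|_{L^\theta(0,T;L^r)}\big\|_{\ell^\kappa}.$$
We set $\tC_T(Z)=\tL^\infty_T(Z)\cap C([0,T];Z)$. Such a space built on a sum is the sum of the corresponding spaces. If $\kappa=1$, then $\tL^\theta_T(Z)\h L^\theta_T(Z)$, with equality for $\theta=1$, and an element of $\tL^\infty_T(Z)$ whose blocks are continuous with values in $L^r$ lies in $\tC_T(Z)$.

We count derivatives from the critical index:
$$\B^\sigma_{r,\kappa}=B^{N/r+\sigma}_{r,\kappa},\qquad \B^\sigma_r=\B^\sigma_{r,1},\qquad \B=\B^0_p,\qquad Y=\B_q^{-1}+\B.$$
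We write $A\lesssim A'$ for $A\leq CA'$. The following facts are classical, in the whole space as in the periodic case; see \cite[Chapter 2]{BCD}.

\begin{itemize}
\item[(F1)] Bernstein's inequality: $\|\n^k\D_jg\|_{L^{r_2}}\lesssim2^{j(k+N/r_1-N/r_2)}\|\D_jg\|_{L^{r_1}}$ for $r_1\leq r_2$. Hence $\B^\sigma_q\h\B^\sigma_p$, $Y\h\B_p^{-1}$ and $\B\h C_b$.

\item[(F2)] A Fourier multiplier with a smooth symbol of order $k$ maps $B^s_{r,\kappa}$ to $B^{s-k}_{r,\kappa}$. Multiplication by a function of $C_c^\infty$ is bounded on $B^s_{r,\kappa}$. If $F$ is smooth near a compact interval $J\ni0$ and $F(0)=0$, then $\|F(g)\|_\B\leq C_{F,J}\|g\|_\B$ for $g$ valued in $J$. These three statements also hold for Chemin--Lerner norms. Finally, $C_c^\infty$ is dense in $\B$.

\item[(F3)] For $j\geq0$ and $1\leq r\leq\infty$, we have $\|e^{t\D}\D_jg\|_{L^r}\leq Ce^{-c4^jt}\|\D_jg\|_{L^r}$ with $c>0$.
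\end{itemize}

\subsection{The product law}

\begin{proposition}\label{product}
Let $1\leq r_1,r_2<\infty$ and $\alpha\geq0$. Put $\beta_0=\max(0,\frac N{r_2}-\frac N{r_1})$ and $\beta_1=\min(N,\frac N{r_1}+\frac N{r_2})$. Then
$$\|gh\|_{\B^{-\alpha-\beta}_{r_2,\kappa}}\lesssim\|g\|_{\B^{-\alpha}_{r_1}}\|h\|_{\B^{-\beta}_{r_2,\kappa}}$$
in each of the two cases
$$\kappa=1,\quad\beta\geq\beta_0,\quad\alpha+\beta<\beta_1;\qquad\qquad
\kappa=\infty,\quad\beta>\beta_0,\quad\alpha+\beta\leq\beta_1.$$
The same holds for Chemin--Lerner norms, with time exponents as in H\"older's inequality and a constant independent of $T$.
\end{proposition}

We say that $\B$ \emph{acts} on $Z$ if $\|gh\|_Z\lesssim\|g\|_\B\|h\|_Z$. From now on (\ref{exist}) is assumed, and we fix $\omega\in(0,1)$ with $1+\omega<N/p+N/q$. Note that (\ref{exist}) and (\ref{uniq}) together imply $p\leq2N$. Here are the instances of Proposition \ref{product} that we use.

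\begin{corollary}\label{acts}
\begin{itemize}
\item[(a)] $\B$ acts on $\B$, $\B_q^{-1}$ and $\B_q^{-1-\omega}$, hence on $Y$.
\item[(b)] If (\ref{uniq}) holds, then $\B$ also acts on $\B_p^{-1/2}$ and $\B^{-1}_{p,\infty}$, and the following products are continuous:
$$\B^0_q\times\B^{-1}_p\to\B^{-1}_p,\qquad
\B_q^{-1}\times\B^{-1}_{p,\infty}\to\B^{-2}_{p,\infty},\qquad
\B_q^0\times\B^{-2}_{p,\infty}\to\B^{-2}_{p,\infty}.$$
\end{itemize}
\end{corollary}

Since $S_n\to\mathrm{Id}$ strongly on the spaces in (a), the usual algebraic rules extend to these products.

\section{The parabolic system with a variable coefficient}\label{s3}

In this section $a$ and $u$ are given, and we study
\begin{equation}\label{lin}
L_{a,u}w:=\p_tw+u\cdot\n w-(1+a)\A w=g,\qquad w(0)=w_0.
\end{equation}
Let $(r,\sigma,\theta)$ be one of the triples $(q,-1,1)$, $(p,0,2)$, $(p,0,1)$, so that $\B$ acts on $\B^\sigma_r$. The spaces for the datum, the source and the solution are
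$$E^0=\B_r^{\sigma+2-2/\theta},\qquad F_T=\tL^\theta_T(\B^\sigma_r),\qquad E_T=\tC_T(E^0)\cap\tL^\theta_T(\B_r^{\sigma+2}).$$
H\"older's inequality gives, uniformly in $T$,
\begin{equation}\label{interp}
E_T\h\tL^{\theta_1}_T(\B_r^{\sigma+2-2/\theta+2/\theta_1})\qquad\text{for }\theta\leq\theta_1\leq\infty.
\end{equation}

\begin{proposition}\label{parabolic}
Let $a_0\in\B$ with $\inf(1+a_0)>0$. There are $\e\in(0,1]$ and $C$, depending on $a_0$, with the following property. If
$$T+\|a-a_0\|_{\tL^\infty_T(\B)}+\|u\|_{\tL^2_T(\B)}\leq\e,$$
then for all $w_0\in E^0$ and $g\in F_T$ problem (\ref{lin}) has a unique solution in $E_T$, and
\begin{equation}\label{maxreg}
\|w\|_{E_T}+\|\p_tw\|_{F_T}\leq C\big(\|w_0\|_{E^0}+\|g\|_{F_T}\big).
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{acts}(a), and (\ref{interp}) with $1/\theta_1=1/\theta-1/2$, we have
\begin{equation}\label{pert}
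\begin{gathered}
\|d\,\A w\|_{F_T}\leq C_1\|d\|_{\tL^\infty_T(\B)}\|w\|_{E_T},\qquad
\|u\cdot\n w\|_{F_T}\leq C_1\|u\|_{\tL^2_T(\B)}\|w\|_{E_T},\\
\|w\|_{\tL^\theta_T(\B_r^{\sigma+1})}\leq C_1\sqrt T\,\|w\|_{E_T}.
\end{gathered}
\end{equation}

\emph{Constant coefficients.} Fix a compact interval $J\subset(-1,\infty)$ whose interior contains $0$, $\inf a_0$ and $\sup a_0$. We have $e^{t\A}=e^{\mu t\D}\mathbb P+e^{\nu t\D}(1-\mathbb P)$, and the Leray projector $\mathbb P$ is uniformly bounded in $L^r$ on the blocks $j\geq0$. So (F3) holds for $e^{t\A}$. For bounded times it also holds for $j=-1$, because $\A$ is bounded on $L^r$ functions with spectrum in a fixed ball. Duhamel's formula and Young's inequality in time now show that $\p_tw-(1+c)\A w=g$, $w(0)=w_0$, has a unique solution in $E_T$. It satisfies (\ref{maxreg}) with a constant $C_0$ independent of $c\in J$ and $T\leq1$.

\emph{Freezing $a_0$.} Put $\e_0=1/(2C_0C_1)$. We claim that there is a finite partition of unity $(\phi_i)$, with $\phi_i\in\R+C_c^\infty$, such that
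\begin{equation}\label{freeze}
a_0=c_i+d_i\ \text{ near }\operatorname{supp}\phi_i,\qquad c_i\in J,\qquad\|d_i\|_\B\leq\e_0.
\end{equation}
Choose $a_*\in C_c^\infty$, valued in $J$, with $\|a_0-a_*\|_\B\leq\e_0/2$. Let $\psi\in C_c^\infty(\R^N)$ equal $1$ on the unit ball. As $R\to0$, the function
$$e_y(x)=\psi\Big(\frac{x-y}R\Big)\big(a_*(x)-a_*(y)\big)$$
is $O(R^{1+N/p-k})$ in $W^{k,p}$ for every integer $k\geq0$, uniformly in $y$. By interpolation it is $O(R)$ in $\B$. Fix $R$ so that $\|e_y\|_\B\leq\e_0/2$. On the ball $B(y,R)$ take $c=a_*(y)$ and $d=a_0-a_*+e_y$. Outside $\operatorname{supp}a_*$ take $c=0$ and $d=a_0-a_*$. Finitely many of these open sets cover the space, and a subordinate partition of unity satisfies (\ref{freeze}).

\emph{The estimate.} Let $w\in E_T$ solve (\ref{lin}), and put $g_0=g+(a-a_0)\A w-u\cdot\n w$. Then
$$\big(\p_t-(1+c_i)\A\big)(\phi_iw)=d_i\A(\phi_iw)+\phi_ig_0+(1+a_0)\big(\phi_i\A w-\A(\phi_iw)\big).$$
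Apply the constant coefficient estimate. The first term on the right contributes at most $\frac12\|\phi_iw\|_{E_T}$ and is absorbed. The last term involves only $w$ and $\n w$. Summing over $i$ and using (\ref{pert}), we find
$$\|w\|_{E_T}\leq C\big(\|w_0\|_{E^0}+\|g\|_{F_T}\big)+C(\e+\sqrt\e)\|w\|_{E_T},$$
where $C$ does not depend on $\e$. For small $\e$ this bounds $w$, and the equation then bounds $\p_tw$.

\emph{Solvability.} The same partition and constants serve for $(\tau a_0,\tau a,\tau u)$, $0\leq\tau\leq1$. So the operators $w\mapsto(w(0),L_{\tau a,\tau u}w)$, from the Banach space $\{w\in E_T:\p_tw\in F_T\}$ to $E^0\times F_T$, are uniformly bounded below. They are bounded and affine in $\tau$, and the one with $\tau=0$ is onto. By the method of continuity, so is the one with $\tau=1$.
\end{proof}

\section{The continuity equation}\label{s4}

\begin{proposition}\label{transport}
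Let $Z=B^s_{p,\kappa}$ be a space on which $\B$ acts. Let $u\in L^1_T(\B^1_p)$ and $g\in L^1_T(Z)$. If $\varrho\in L^\infty_T(Z)$ solves $\p_t\varrho+\dv(\varrho u)=g$ with $\varrho(0)=\varrho_0$, then
$$\|\varrho\|_{\tL^\infty_T(Z)}\leq\exp\big(C\|u\|_{L^1_T(\B^1_p)}\big)\big(\|\varrho_0\|_Z+\|g\|_{L^1_T(Z)}\big).$$
\end{proposition}

\begin{proof}
Let $u_j=S_{j-4}u$ and let $k_j$ be the convolution kernel of $\D_j$. The supports of the Fourier transforms give $\D_j(u_j\varrho)=\D_j(u_j\widetilde\D_j\varrho)$. Hence $(\p_t+u_j\cdot\n)\D_j\varrho=\D_jg+R_j$, where
$$R_j(x)=\int_{\R^N}\n k_j(x-y)\cdot\big(u_j(x)-u_j(y)\big)\widetilde\D_j\varrho(y)\,dy-\D_j\dv\big((u-u_j)\varrho\big)(x).$$
Since $\int|y||\n k_j(y)|\,dy\lesssim1$ and $\B$ acts on $Z$,
$$2^{js}\|R_j\|_{L^p}\lesssim\|\n u\|_{L^\infty}2^{js}\|\widetilde\D_j\varrho\|_{L^p}+2^j\|u-u_j\|_\B\|\varrho\|_Z.$$
Now $\sum_j2^j\|u-u_j\|_\B\lesssim\|u\|_{\B^1_p}$, so the $\ell^\kappa$ norm of the right side is at most $C\|u\|_{\B^1_p}\|\varrho\|_Z$. The $L^p$ estimate for transport by $u_j$ reads
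$$\|\D_j\varrho\|_{L^\infty_t(L^p)}\leq\|\D_j\varrho_0\|_{L^p}+\int_0^t\big(\|\D_jg+R_j\|_{L^p}+\|\dv u_j\|_{L^\infty}\|\D_j\varrho\|_{L^p}\big)d\tau.$$
Multiply by $2^{js}$, take the $\ell^\kappa$ norm and apply Gronwall's lemma.
\end{proof}

Let $a_0$ be as in Theorem \ref{main}, so that $\rho_0-1\in\B$ by (F2). A field $u\in L^1_T(\B_p^1)\h L^1_T(C^1_b)$ has a flow $X$. We define the \emph{density carried by $u$} by
$$\rho(t,X(t,y))=\rho_0(y)\exp\Big(-\int_0^t\dv u(\tau,X(\tau,y))\,d\tau\Big).$$
Its values lie in a compact subset of $(0,\infty)$ determined by $\rho_0$ and a bound on $\|u\|_{L^1_T(\B^1_p)}$.

\begin{corollary}\label{density}
This density solves $\p_t\rho+\dv(\rho u)=0$, and $\Pi=P(\rho)-P(1)$ solves
\begin{equation}\label{pressure}
\p_t\Pi=-\dv(\Pi u)+\big(\Pi-\rho P'(\rho)\big)\dv u.
\end{equation}
Moreover, $\rho-\rho_0$ and $a-a_0$ tend to $0$ in $\tL^\infty_T(\B)$ as $\|u\|_{L^1_T(\B^1_p)}\to0$, uniformly in $T$.
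\end{corollary}

\begin{proof}
First let $\rho_0$ and $u$ have bounded spectrum. Then $\rho-1\in L^\infty_T(W^{k,p})$ for all $k$, and both equations follow from the chain rule. For $\rho_*\in1+C_c^\infty$, the function $\rho-\rho_*$ solves the continuity equation with source $-\dv(\rho_*u)$. If $\|u\|_{L^1_T(\B^1_p)}<1$, Proposition \ref{transport} gives
\begin{equation}\label{close}
\|\rho-\rho_0\|_{\tL^\infty_T(\B)}\leq C\|\rho_0-\rho_*\|_\B+C(\rho_*)\|u\|_{L^1_T(\B^1_p)}.
\end{equation}
In general, the densities associated with $(S_n\rho_0,S_nu)$ converge to $\rho$ pointwise and boundedly, by the defining formula. So both equations persist, and so does (\ref{close}) by Fatou's lemma. As $\|\rho_0-\rho_*\|_\B$ can be made arbitrarily small, the claim on $\rho-\rho_0$ follows. For $a$, use the series $a-a_0=\sum_{k\geq1}(1+a_0)^{k+1}(\rho_0-\rho)^k$ in the algebra $\tL^\infty_T(\B)$.
\end{proof}

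The next lemma relates the two forms of the momentum equation. Our convention is $\dv(u\otimes U)=\sum_i\p_i(u^iU)$.

\begin{lemma}\label{forms}
Let $\rho-1\in L^\infty_T(\B)$ and $u\in L^2_T(\B)$ satisfy $\p_t\rho+\dv(\rho u)=0$. If $U\in L^2_T(\B)$, $\n U\in L^2_T(Y)$ and $\p_tU\in L^1_T(Y)$, then
$$\p_t(\rho U)+\dv(\rho u\otimes U)=\rho(\p_tU+u\cdot\n U).$$
\end{lemma}

\begin{proof}
The field $S_nU$ is smooth in $x$ and absolutely continuous in $t$, so for it the identity is the Leibniz rule. Let $n\to\infty$. The left side converges in distributions, and the right side converges in $L^1_T(Y)$ because $\B$ acts on $Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Strategy}

We prove existence for the slightly more general data
$$u_0=v_0+z_0,\qquad v_0\in\B_q^{-1},\quad z_0\in\B^1_p.$$
This will allow us to restart a solution of class (\ref{class}) at any time.

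Given a field $u$, let $\rho$ be the density it carries, and put
$$G=\n(1-\nu\D)^{-1}\Pi,\qquad\text{so that}\qquad\A G=\nu\D G=G-\n P(\rho).$$
We solve one linear problem for each of the exponents $q$ and $p$:
\begin{equation}\label{vw}
\begin{aligned}
L_{a,u}v&=f,& v(0)&=v_0,\\
L_{a,u}w&=\p_tG+u\cdot\n G-(1+a)G,\qquad& w(0)&=z_0+G(0).
\end{aligned}
\end{equation}
The sum $v+w$ plays the role of the effective velocity of \cite{H}. Set $z=w-G$ and $\Phi(u)=v+z$. Then $U=\Phi(u)$ satisfies $U(0)=u_0$ and
$$\rho(\p_tU+u\cdot\n U)=\rho f+\A(v+w)-G=\rho f+\A U-\n P(\rho).$$
The bounds below allow us to apply Lemma \ref{forms}, which turns this into
\begin{equation}\label{oseen}
\p_t(\rho U)+\dv(\rho u\otimes U)-\A U+\n P(\rho)=\rho f.
\end{equation}
We show that $\Phi$ preserves a ball, solve $u=\Phi(u)$ up to a delay, and let the delay tend to zero.

\subsection{Existence}

\subsubsection*{Uniform bounds}

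Let $V_T=L^1_T(\B^1_q)\cap\tL^2_T(\B^0_q)$, and let $\K$ be the closed ball of radius $\eta$ about $0$ in $V_T+\tL^2_T(\B^1_p)$. For $T\leq1$ and $u\in\K$,
$$\|u\|_{L^1_T(\B^1_p)}+\|u\|_{\tL^2_T(\B)}+\|\n u\|_{\tL^2_T(Y)}\lesssim\eta.$$
Let $\e$ be given by Proposition \ref{parabolic} for all three triples. By Corollary \ref{density} we can fix $\eta$ so that, for all $T\leq\e/2$ and $u\in\K$, the hypothesis of that proposition holds and $\rho-1$ is bounded in $\tL^\infty_T(\B)$. All the bounds that follow are uniform in such $T$ and $u$.

By (F2), $\Pi$ and $\rho P'(\rho)-P'(1)$ are bounded in $\tL^\infty_T(\B)$. Since $\B$ acts on $\B$ and $Y$, equation (\ref{pressure}) bounds $\p_t\Pi$ in $\tL^2_T(\B_p^{-1})$. Thus $G$ is bounded in $\tL^\infty_T(\B^1_p)$, and $\p_tG$, $u\cdot\n G$ and $(1+a)G$ are bounded in $\tL^2_T(\B)$. Proposition \ref{parabolic}, with the triples $(q,-1,1)$ and $(p,0,2)$, now solves (\ref{vw}) and gives
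\begin{equation}\label{bounds}
\|v\|_{\tL^\infty_T(\B_q^{-1})}+\|v\|_{V_T}+\|\p_tv\|_{L^1_T(\B_q^{-1})}+\|z\|_{\tL^\infty_T(\B^1_p)}+\|\p_tz\|_{\tL^2_T(\B)}\leq C.
\end{equation}
Since $\p_tv-f=(1+a)\A v-u\cdot\n v$ and $\B$ acts on $\B_q^{-1-\omega}$, the embeddings (\ref{interp}) also give
\begin{equation}\label{equi}
\|\p_tv-f\|_{\tL^{\theta_0}_T(\B_q^{-1-\omega})}\leq C,\qquad\theta_0=\frac2{2-\omega}>1.
\end{equation}

Let $v_L$ solve $\p_tv_L-\A v_L=f$ on $[0,1]$ with $v_L(0)=v_0$. Then $L_{a,u}(v-v_L)=a\A v_L-u\cdot\n v_L$, so Proposition \ref{parabolic} yields $\|v-v_L\|_{V_T}\lesssim\|v_L\|_{V_T}$. Therefore
$$\|v\|_{V_T}+\|z\|_{\tL^2_T(\B^1_p)}\lesssim\|v_L\|_{V_T}+\sqrt T.$$
The right side tends to $0$ with $T$, by dominated convergence. We fix $T$ such that $\Phi(\K)\subset\K$.

\subsubsection*{Approximate solutions}

For $n\geq1$, define $\Psi_n(u)(t)=\Phi(u)(t-T/n)$ if $t>T/n$, and $\Psi_n(u)(t)=0$ otherwise. A delay does not increase the norm defining $\K$, so $\Psi_n$ maps $\K$ to itself.

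By uniqueness in Proposition \ref{parabolic}, the restriction of $\Phi(u)$ to $(0,t)$ depends only on that of $u$. So if two fields agree on $(0,t)$, with $t\geq0$, their images under $\Psi_n$ agree up to time $t+T/n$. The $n$-th iterate of $\Psi_n$ is therefore constant, and its value $u_n$ is a fixed point of $\Psi_n$.

Let $\rho_n$ be the density carried by $u_n$, and let $U_n=\Phi(u_n)=v_n+z_n$. These functions satisfy (\ref{oseen}), (\ref{bounds}) and (\ref{equi}), and $u_n$ is $U_n$ delayed by $T/n$.

\subsubsection*{Compactness}

Let $g_n$ be any of $\rho_n-1$, $v_n$, $z_n$. The derivative $\p_t\rho_n=-\dv(\rho_nu_n)$ is bounded in $L^2_T(\B_p^{-1})$. Together with (\ref{bounds}), (\ref{equi}) and (F1), this shows that for each $j$ the sequence $\D_jg_n$ is bounded and equicontinuous in $(t,x)$. By Ascoli's theorem and a diagonal extraction, every block converges locally uniformly. Moreover $g_n$ is bounded in $L^2_T(\B)$, so
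$$\|g_n-S_kg_n\|_{L^2_T(L^{2p})}\lesssim2^{-kN/(2p)}.$$
Hence a subsequence of $(\rho_n,v_n,z_n)$ converges to some $(\rho,v,z)$ in $L^2_T(L^2_{loc})$ and almost everywhere. By continuity of translations, both $U_n$ and $u_n$ tend to $u:=v+z$ in $L^2_T(L^2_{loc})$.

The densities stay in a compact subset of $(0,\infty)$. So we can pass to the limit in the continuity equation and in the left side of (\ref{oseen}). For the right side, $\rho_nS_kf\to\rho S_kf$ in distributions for each $k$, while $\rho_n(f-S_kf)\to0$ in $L^1_T(\B_q^{-1})$ as $k\to\infty$, uniformly in $n$. The same holds for $\rho(f-S_kf)$, since $\rho-1\in\tL^\infty_T(\B)$ by Fatou's lemma. Thus $(\rho,u)$ solves the equations in (\ref{NS}).

The bounds (\ref{bounds}) pass to the limit by lower semicontinuity, block by block. For $\p_tv$ we use here that $\p_t\D_jv$ is a function, by (\ref{equi}). The blocks of $\rho-1$, $v$ and $z$ are then continuous in time with values in $L^p$, $L^q$ and $L^p$ respectively, and they have the prescribed initial values. Consequently
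$$\rho-1\in\tC_T(\B),\qquad v\in\tC_T(\B_q^{-1})\cap L^1_T(\B^1_q),\qquad z\in\tC_T(\B^1_p).$$
Finally $a\in\tL^\infty_T(\B)\cap C([0,T];L^p)\subset\tC_T(\B)$ by (F2). This proves (\ref{class}).

\subsection{Uniqueness}

Assume (\ref{uniq}). Let $(\rho,u)$, with $u=v+z$, be the solution just constructed. Let $(\rho',u')$ be any solution as in Theorem \ref{main} with the same data, and put $a'=1/\rho'-1$. Of $u'$ we use only that
$$u'\in C([0,T];Y)\cap L^1_T(\B_p^1)\subset L^2_T(\B),$$
where the inclusion follows by interpolation. Constants may now depend on both solutions.

It suffices to show that they agree for a short time. Indeed, two solutions of class (\ref{class}) that agree on $[0,t_0)$ agree at $t_0$ by continuity. Shortly after $t_0$, both then coincide with the solution constructed from their common value at $t_0$.

\subsubsection*{The equation for the relative momentum}

Put
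$$\delta\rho=\rho'-\rho,\qquad\delta u=u'-u,\qquad m=\rho'\delta u,\qquad h=f-\p_tu-u\cdot\n u.$$
Then $m\in C([0,T];Y)\cap L^2_T(\B)$ and $m(0)=0$, while $h\in L^1_T(Y)$ by (\ref{bounds}). Apply Lemma \ref{forms} with $U=u$ to both $(\rho,u)$ and $(\rho',u')$. This gives
$$-\A u+\n P(\rho)=\rho h,\qquad\p_t(\rho'u)+\dv(\rho'u'\otimes u)=\rho'(f-h)+m\cdot\n u.$$
Subtract these two identities from the momentum equation for $(\rho',u')$, and take the difference of the continuity equations. We obtain
\begin{equation}\label{diff}
\begin{cases}
\p_t\delta\rho+\dv(\delta\rho\,u)=-\dv m,\\
\p_tm+(1-\A)\delta u=Q+H,
\end{cases}
\end{equation}
where
$$Q=(1+a')m-\dv(u'\otimes m)-m\cdot\n z,\qquad
H=\delta\rho\,h-\n\big(P(\rho')-P(\rho)\big)-m\cdot\n v.$$
Let $W=(1-\A)^{-1}m$. Since $\delta u=(1+a')(1-\A)W$, the second equation becomes
\begin{equation}\label{W}
\p_tW-(1+a')\A W=(1-\A)^{-1}(Q+H)-(1+a')W,\qquad W(0)=0.
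\end{equation}

\subsubsection*{The estimate}

Write $u'=\delta u+v+z$ in $Q$, and recall that $z\in L^\infty_T(\B^1_p)$. Corollary \ref{acts} gives
\begin{align}
\|Q\|_{\B_p^{-2}}+\|(1+a')W\|_\B&\lesssim\|\delta u\|_Y\|m\|_\B+\|v\|_{\B^0_q}\|m\|_{\B_p^{-1}}+\|m\|_{\B_p^{-1/2}},\label{Q}\\
\|H\|_{\B_p^{-1}}&\lesssim\|h\|_Y+1+\|m\|_\B\|v\|_{\B^0_q}.\label{Hhigh}
\end{align}
Both right sides are integrable in time. Since $W\in L^1_T(\B^2_p)$, equation (\ref{W}) shows that $\p_tW\in L^1_T(\B)$. Hence $W$ belongs to the space $E_T$ of the triple $(p,0,1)$. Set
$$D(t)=\|W\|_{E_t}\simeq\|m\|_{\tL^\infty_t(\B_p^{-2})}+\|m\|_{L^1_t(\B)}.$$
By (\ref{interp}), $D(t)$ also controls $m$ in $L^2_t(\B_p^{-1})$ and in $L^{4/3}_t(\B_p^{-1/2})$. So the integral of (\ref{Q}) over $(0,t)$ is at most
$$C\big(\|\delta u\|_{L^\infty_t(Y)}+\|v\|_{L^2_t(\B^0_q)}+t^{1/4}\big)D(t),$$
and the factor in front of $D(t)$ tends to $0$ with $t$. Also $\|a'-a_0\|_{\tL^\infty_t(\B)}\to0$ by dominated convergence, because $a'\in\tC_T(\B)$. For small $t$, Proposition \ref{parabolic} therefore applies to (\ref{W}) and yields
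\begin{equation}\label{D}
D(t)\lesssim\int_0^t\|H\|_{\B_p^{-2}}\,d\tau.
\end{equation}

Next apply Proposition \ref{transport}, with $Z=\B^{-1}_{p,\infty}$, to the first equation of (\ref{diff}):
$$\|\delta\rho(t)\|_{\B^{-1}_{p,\infty}}\lesssim\|m\|_{L^1_t(\B)}\lesssim D(t).$$
We have $P(\rho')-P(\rho)=\delta\rho\int_0^1P'(\rho+s\,\delta\rho)\,ds$, and the integral is bounded in $\R+\B$ by (F2). Corollary \ref{acts}(b) then gives
\begin{equation}\label{Hlow}
\|H(t)\|_{\B^{-2}_{p,\infty}}\lesssim\big(\|h(t)\|_Y+1+\|v(t)\|_{\B^1_q}\big)D(t).
\end{equation}

For any integer $n\geq1$, separating the blocks $j<n$ from the others gives
$$\|H\|_{\B_p^{-2}}\leq(n+1)\|H\|_{\B^{-2}_{p,\infty}}+2^{-n}\|H\|_{\B_p^{-1}}.$$
Insert this in (\ref{D}) and use (\ref{Hhigh}) and (\ref{Hlow}). We find a nonnegative $\gamma\in L^1(0,T)$ and a time $t_1>0$, both independent of $n$, such that
$$D(t)\leq\int_0^t\gamma(\tau)\big(nD(\tau)+2^{-n}\big)d\tau\qquad\text{for }t\leq t_1.$$
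With $\Gamma(t)=\int_0^t\gamma$, Gronwall's lemma gives $D(t)\leq\Gamma(t)2^{-n}e^{n\Gamma(t)}$. Letting $n\to\infty$, we get $D(t)=0$ whenever $t\leq t_1$ and $\Gamma(t)<\log2$. So $m$ and $\delta\rho$ vanish for a short time, and Theorem \ref{main} is proved.\qed

\section{Appendix}

We prove Proposition \ref{product} by means of Bony's decomposition \cite{Bony}:
$$gh=\sum_jS_{j-1}g\,\D_jh+\sum_j\D_jg\,S_{j-1}h+\sum_i\D_ig\,\widetilde\D_ih.$$
In the first two sums, the $j$-th term has its spectrum in an annulus of size $2^j$. In the third sum, which we call $R$, the $i$-th term has its spectrum in a ball of size $2^i$. Put
$$s=\frac N{r_2}-\alpha-\beta,\qquad g_j=2^{j(N/r_1-\alpha)}\|\D_jg\|_{L^{r_1}},\qquad h_j=2^{j(N/r_2-\beta)}\|\D_jh\|_{L^{r_2}}.$$
The inequalities of H\"older and Bernstein give
\begin{align*}
2^{js}\|S_{j-1}g\,\D_jh\|_{L^{r_2}}&\lesssim h_j\sum_{i\leq j}2^{(i-j)\alpha}g_i,\\
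2^{js}\|\D_jg\,S_{j-1}h\|_{L^{r_2}}&\lesssim g_j\sum_{i\leq j}2^{(i-j)(\beta-\beta_0)}h_i,\\
2^{js}\|\D_jR\|_{L^{r_2}}&\lesssim\sum_{i\geq j-4}2^{(j-i)(\beta_1-\alpha-\beta)}g_i\,(h_{i-1}+h_i+h_{i+1}).
\end{align*}
In the first line the factors are measured in $L^\infty$ and $L^{r_2}$. In the second they are measured in $L^{\max(r_1,r_2)}$ and $L^{N/\beta_0}$, with $N/0=\infty$. In the third we first pass from $L^{r_2}$ to $L^{N/\beta_1}$ by Bernstein's inequality at frequency $2^j$. We then measure the factors in $L^{r_3}$ and $L^{r_2}$, where $1/r_3=\beta_1/N-1/r_2\in[0,1/r_1]$.

Under either set of hypotheses, each right side has $\ell^\kappa$ norm at most $C\|(g_j)\|_{\ell^1}\|(h_j)\|_{\ell^\kappa}$. This is the required estimate. For Chemin--Lerner norms, apply H\"older's inequality in time as well, to each product of blocks.\qed

\end{document}
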